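\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\ver}{^{\langle r \rangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Veronese Limit Theorem]{A Short Proof of the Limit Theorem for the Veronese Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $\sum_{n\ge0}a_nt^n=h(t)/(1-t)^d$ with $h(t)$ a real polynomial. Brenti and Welker proved, under mild assumptions, that the numerator of $\sum_{n\ge0}a_{rn}t^n$ has only real zeros when $r$ is large, and that the limits of these zeros depend on $d$ alone. We prove their theorem in full from Rolle's theorem and the intermediate value theorem. In the variable $t/(1-t)$ the series becomes a polynomial which, after scaling, converges with no loss of degree, so one sign argument finds all $d$ zeros. The corresponding statements for graded algebras and for $f$-vectors of edgewise subdivisions follow.
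\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This note concerns formal power series
\begin{equation}\label{series}
f(t)=\sum_{n\ge0}a_nt^n=\frac{h(t)}{(1-t)^d},\qquad h(t)=h_0+\cdots+h_st^s,
\end{equation}
and the effect on the numerator of keeping only every $r$th coefficient. For $r\ge1$ we write
\[
f\ver(t)=\sum_{n\ge0}a_{rn}t^n,\qquad h\ver(t)=\sum_{i\ge0}h_i\ver t^i=(1-t)^df\ver(t).
\]

The question comes from commutative algebra. The Hilbert series of a standard graded algebra $A=\bigoplus_{n\ge0}A_n$ of Krull dimension $d$ over a field has the form \eqref{series}, with $a_0=1$ and $h(1)>0$. In this case $f\ver(t)$ is the Hilbert series of the Veronese subalgebra $A\ver=\bigoplus_{n\ge0}A_{rn}$.

Brenti and Welker \cite{BW} proved two theorems about $h\ver(t)$. The first gives its coefficients. For integers $r,d\ge0$ and $i$, let $C(r,d,i)$ be the coefficient of $t^i$ in $(1+t+\cdots+t^r)^d$. It counts the $d$-tuples from $\{0,\ldots,r\}$ with sum $i$.

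\begin{theorem}[{\cite[Theorem 1.1]{BW}}]\label{formula}
Let $f(t)$ be as in \eqref{series}, with complex coefficients and $s,d\ge0$. For every $r\ge1$ the series $h\ver(t)$ is a polynomial of degree at most $\max(s,d)$, and
\[
h_i\ver=\sum_{j=0}^sC(r-1,d,ir-j)\,h_j\qquad\text{for all } i\ge0.
\]
\end{theorem}

The second, the limit theorem, describes its zeros and is our main subject.

\begin{theorem}[{\cite[Theorem 1.4]{BW}}]\label{limit}
Fix $d\ge2$. There exist negative real numbers $\alpha_1,\ldots,\alpha_{d-2}$ with the following property. Suppose that the series \eqref{series} has real coefficients, that $a_0=1$, that $a_n\ge0$ for all large $n$, and that $h(1)\ne0$. Then one can find $R>0$ and complex numbers $\beta_r^{(i)}$, for $r\ge1$ and $1\le i\le d$, such that:
\begin{itemize}
\item[(i)] for $r>R$ the numbers $\beta_r^{(1)},\ldots,\beta_r^{(d)}$ are real and distinct, and the first $d-1$ of them are negative;
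\item[(ii)] $\lim_{r\to\infty}\beta_r^{(i)}=\alpha_i$ for $1\le i\le d-2$;
\item[(iii)] $\lim_{r\to\infty}\beta_r^{(d-1)}=-\infty$;
\item[(iv)] $\lim_{r\to\infty}\beta_r^{(d)}=0$;
\item[(v)] $h_0\ver+\cdots+h_d\ver t^d=\prod_{i=1}^d(1-\beta_r^{(i)}t)$ for every $r\ge1$, and for $r>R$ this polynomial is all of $h\ver(t)$.
\end{itemize}
\end{theorem}

The proof in \cite{BW} first reduces to $s\le d$, and then diagonalizes the transformation of Theorem \ref{formula} by means of the Eulerian polynomials $A_k(t)$. It goes on to use the symmetry of $A_{d-1}(t)$, the theorem of Frobenius \cite{Fr} on its zeros, and a perturbation lemma from \cite[Lemma 4.9]{BWbary}.

The shortest later route that we know is that of Beck and Stapledon \cite{BS}; see also \cite[Section 5]{DF}, \cite[Section 3.1]{Jo} and, for a recent version, \cite{Ni}. One shows that $h\ver(t)/r^{d-1}$ tends to a multiple of $A_{d-1}(t)$, quotes the fact that the zeros of $A_{d-1}(t)$ are real and simple, and appeals to the continuity of complex zeros. The real-rootedness theorems in \cite{BS,Jo,Ni} are stated for numerators with nonnegative coefficients, for which Jochemko \cite{Jo} obtains sharp bounds on $r$ by interlacing. In the generality of Theorem \ref{limit} the polynomial $h\ver(t)$ may have degree $d$, while $A_{d-1}(t)$ has degree $d-1$. One zero is then lost in the limit and needs its own argument.

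Our proof takes the limit in the variable $u=t/(1-t)$. For large $r$ the series $f\ver(t)$ is a polynomial of degree exactly $d$ in $u$, and its scaled limit has $d$ distinct zeros in $[-1,0]$. The exceptional limits in (iii) and (iv) correspond to the two endpoints of this interval, and the zeros near them are found in the same way as all the others. There is no degree reduction, no case distinction and no complex analysis. We use neither Theorem \ref{formula} nor any quoted fact about Eulerian polynomials.

The ingredients are old, and our contribution is only the shorter way of combining them. That $f\mapsto f\ver$ multiplies $\sum_n n^kt^n$ by $r^k$ is the basic observation of \cite[Section 2]{BW}. The variable $u$ is the usual link between $h$-vectors and $f$-vectors, and it serves to count faces in \cite[Section 4]{BW}. For $k\ge1$ the polynomials $E_k(x)$ below are $1+x$ times the Fubini polynomials studied in \cite{Ta}. Locating their zeros by Rolle's theorem is a classical form of the theorem of Frobenius; see \cite[Section 4.3]{JKM} and the references there. Finally, Delucchi, Pixton and Sabalka \cite{DPS} took limits of $f$-polynomials of constant degree in their study of iterated subdivisions. They obtained the convergence of the zeros, though not their reality.

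For algebras, Theorem \ref{limit} has the following consequence.

\begin{corollary}[{\cite[Corollary 1.6]{BW}}]\label{algebra}
Let \eqref{series} be the Hilbert series of a standard graded algebra of dimension $d\ge1$. For all large $r$ the polynomial $h\ver(t)$ has degree at most $d$ and only real zeros, and $h_i\ver\ge1$ for $0\le i\le d-1$. The sequence $h_0\ver,\ldots,h_d\ver$ is then log-concave and unimodal.
\end{corollary}

\section{Proof of Theorem \ref{formula}}

The argument in this section is that of \cite[Lemma 3.2]{BS}. It is included for completeness and is not needed later.

\begin{proof}[Proof of Theorem \ref{formula}]
Compare the coefficients of $t^{ir}$ in
\[
(1-t^r)^df(t)=(1+t+\cdots+t^{r-1})^d\,h(t).
\]
On the left we get the coefficient of $t^i$ in $(1-t)^df\ver(t)$, which is $h_i\ver$. On the right we get $\sum_jC(r-1,d,ir-j)h_j$. The right side has degree at most $d(r-1)+s\le r\max(s,d)$, so $h_i\ver=0$ for $i>\max(s,d)$.
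\end{proof}

\section{Proof of Theorem \ref{limit}}\label{mainproof}

One lemma is needed. Put $u=t/(1-t)$ and define polynomials $E_k(x)$ by
\[
E_0(x)=x,\qquad E_{k+1}(x)=x(1+x)E_k'(x).
\]
Then $E_k$ has degree $k+1$. It vanishes at $0$, and for $k\ge1$ also at $-1$.

\begin{lemma}\label{rolle}
For every $k\ge0$ we have $\sum_{n\ge1}n^kt^n=E_k(u)$, and $E_k$ has $k+1$ distinct zeros in $[-1,0]$.
\end{lemma}

\begin{proof}
Both claims hold for $k=0$. Assume them for $k$. Since $t\,\frac{du}{dt}=u(1+u)$, applying $t\,\frac{d}{dt}$ to the identity for $k$ gives the identity for $k+1$. By Rolle's theorem $E_k'$ has $k$ distinct zeros in $(-1,0)$, and the factor $x(1+x)$ supplies two more zeros of $E_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Label the $d$ zeros of $E_{d-1}$ so that
\[
z_1,\ldots,z_{d-2}\in(-1,0),\qquad z_{d-1}=0,\qquad z_d=-1.
\]
For $1\le i\le d-2$ set $\alpha_i=1+1/z_i$. These numbers are negative and depend only on $d$.

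Expanding $(1-t)^{-d}$ shows that for $n\ge s$
\[
a_n=\sum_{j=0}^sh_j\binom{n-j+d-1}{d-1}=c_0+c_1n+\cdots+c_{d-1}n^{d-1},
\]
with real constants $c_k$ and $c_{d-1}=h(1)/(d-1)!\ne0$. Since $a_n\ge0$ for large $n$, it follows that $a_n\to+\infty$. For $r\ge s$, Lemma \ref{rolle} and $a_0=1$ give
\begin{equation}\label{F}
f\ver(t)=F_r(u),\qquad\text{where}\quad F_r(x)=1+\sum_{k=0}^{d-1}c_kr^kE_k(x).
\end{equation}
The real polynomial $F_r$ has degree $d$, and for each $x$
\begin{equation}\label{conv}
\lim_{r\to\infty}\frac{F_r(x)}{c_{d-1}r^{d-1}}=E_{d-1}(x).
\end{equation}

Take $\varepsilon>0$ so small that the $d$ intervals $[z_i-\varepsilon,z_i+\varepsilon]$ are disjoint. The zeros of $E_{d-1}$ are simple, so it has opposite signs at the two ends of each interval. By \eqref{conv}, so does $F_r$ for all large $r$. Hence $F_r$ has a zero $x_r^{(i)}$ in the $i$th interval, and these $d$ zeros are all that it has. As $\varepsilon$ may be taken arbitrarily small, $x_r^{(i)}\to z_i$.

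Since $F_r(0)=1$, no $x_r^{(i)}$ is zero, and $F_r(x)=\prod_i(1-x/x_r^{(i)})$. Therefore, for large $r$,
\begin{equation}\label{factor}
h\ver(t)=(1-t)^dF_r(u)=\prod_{i=1}^d\bigl(1-\beta_r^{(i)}t\bigr),\qquad \beta_r^{(i)}=1+\frac{1}{x_r^{(i)}}.
\end{equation}
These $\beta_r^{(i)}$ are real and distinct, and they satisfy (ii) and (iv). Comparing the coefficients of $t$ in \eqref{factor} gives
\[
\beta_r^{(1)}+\cdots+\beta_r^{(d)}=d-a_r\longrightarrow-\infty .
\]
Every summand other than $\beta_r^{(d-1)}$ converges, so (iii) holds. The signs in (i) follow from (ii) and (iii) once $R$ is large enough.

Equation \eqref{factor} is (v) for all but finitely many $r$. For the remaining $r$, the polynomial $h_0\ver+\cdots+h_d\ver t^d$ has constant term $1$, and we define the $\beta_r^{(i)}$ by factoring it over $\mathbb C$.
\end{proof}

\begin{remark}
Suppose in addition that all $h_j\ge0$. Then the numbers $h_j/h(1)$ and $1/h(1)$ lie in $[0,1]$. So $c_k/c_{d-1}$ and $1/c_{d-1}$ are bounded in terms of $d$ and $s$, and \eqref{conv} holds uniformly in $h$. Moreover $a_r\ge\binom{r+d-1}{d-1}>r$. The same proof therefore gives an $R$ that depends only on $d$ and $s$. Uniformity of this kind was first proved in \cite{BS}, using inequalities of Betke and McMullen.
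\end{remark}

We now deduce the statement about algebras.

\begin{proof}[Proof of Corollary \ref{algebra}]
If $d=1$, then $a_n=h(1)$ for $n\ge s$. Thus $h\ver(t)=1+(h(1)-1)t$ for $r\ge s$, and all the claims are clear.

If $d\ge2$, then Theorem \ref{limit} applies. It gives the degree bound, the reality of the zeros, and the coefficientwise limit
\[
\lim_{r\to\infty}\frac{h\ver(t)}{-\beta_r^{(d-1)}}=t\prod_{i=1}^{d-2}(1-\alpha_it).
\]
On the right the coefficients of $t,\ldots,t^{d-1}$ are positive. Hence $h_i\ver\to+\infty$ for $1\le i\le d-1$, while $h_0\ver=1$. By Newton's inequalities, the coefficients of a real polynomial with only real zeros are log-concave. A positive log-concave sequence is unimodal, and it remains so if a last term $h_d\ver\le0$ is appended.
\end{proof}

\section{Stanley--Reisner rings and edgewise subdivision}

For simplicial complexes the polynomial $F_r$ has a direct meaning. Let $\Delta$ be a finite simplicial complex of dimension $d-1$ having $f_i$ faces of dimension $i$, and let $K$ be a field. The Stanley--Reisner ring $K[\Delta]$ has Hilbert series
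\begin{equation}\label{sr}
\Hilb(K[\Delta],t)=\sum_{i=0}^df_{i-1}u^i .
\end{equation}
Let $\Delta\ver$ be any complex whose Stanley--Reisner ring has the same Hilbert series as $K[\Delta]\ver$, and let $f_i\ver$ be its face numbers. By Brun and R\"omer \cite[Proposition 6.4]{BR}, the $r$th edgewise subdivision of $\Delta$ is such a complex.

\begin{proposition}[{\cite[Proposition 4.3]{BW}}]
Let $d\ge2$. For all large $r$,
\[
\sum_{i=0}^df_{i-1}\ver x^i=\prod_{i=1}^d\bigl(1-\gamma_r^{(i)}x\bigr)
\]
with distinct negative real numbers $\gamma_r^{(1)},\ldots,\gamma_r^{(d)}$. As $r\to\infty$ they tend to $\alpha_1-1,\ldots,\alpha_{d-2}-1,-\infty,-1$, respectively. Consequently the face numbers of $\Delta\ver$ form a log-concave and unimodal sequence for large $r$.
\end{proposition}

\begin{proof}
The series \eqref{sr} satisfies the hypotheses of Theorem \ref{limit}, with $h(1)=f_{d-1}>0$. The powers of $u$ are linearly independent, so \eqref{F} and formula \eqref{sr} for $\Delta\ver$ show that $\sum_if_{i-1}\ver x^i=F_r(x)$ for large $r$. In the notation of Section \ref{mainproof}, take $\gamma_r^{(i)}=1/x_r^{(i)}=\beta_r^{(i)}-1$. The limits, and hence the signs, come from Theorem \ref{limit}. The last claim follows from Newton's inequalities.
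\end{proof}

\end{document}
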